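\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\erf}{erf}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Truncated Coins and Instance-optimal Online Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Follow-the-leader has small regret on benign inputs, and the minimax algorithm has the smallest regret in the worst case. An instance-optimal algorithm approximates the smaller of these two regrets on every input. For binary prediction, Banerjee, Bhatt, and Yu (2024) showed that the best approximation factor lies between $1.43$ and $e/(e-1)\approx1.58$. This paper closes the gap. As the horizon grows, the optimal factor converges to
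\[
\gamma^*=1+\frac{e^{-1/\pi}}{1+\erf(1/\sqrt\pi)}\approx1.4618 .
\]
We also find the entire trade-off curve between the two guarantees. The factor $\gamma^*$ remains attainable for any number of experts and for online convex optimization.

The proof has parallels with the method of Hartline, Johnsen, and Li (2020) for auctions. We show that the worst-case problem is equivalent to a problem about a family of distributions, the truncations of the fair coin. We solve that problem with a scale-invariant random markup.
\end{abstract}

\section{Introduction}

An online learner who wants small regret has two standard options. She can \emph{follow the leader} (FTL), i.e., play the action that has done best so far. Or she can run an algorithm with a worst-case guarantee, which is typically of order $\sqrt n$ over $n$ rounds. Neither option dominates. This paper determines how closely one algorithm can track the better of the two on every input.

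As an illustration, consider predicting $n$ bits, with regret measured against the better constant prediction. The regret $R_n$ of FTL is half the number of rounds that begin with the two bits tied. It is $1/2$ on a constant sequence and about $n/4$ on an alternating one. The minimax algorithm of \citet{Cov-66} has regret $m_n\approx\sqrt{n/2\pi}$ on every sequence. Let $\gamma_n$ be the smallest factor such that some algorithm guarantees
\[
\Reg\le\gamma_n\min\{R_n,m_n\}\quad\text{on every sequence.}
\]

\citet{BBY-24} posed the problem of optimizing this factor. They reduced it to ski rental: following the leader is renting, and switching for good to the worst-case algorithm is buying. The reduction gives the factor $e/(e-1)$, up to an additive constant, for every online learning problem. They also proved a lower bound of $1.43$ for binary prediction. They observed that one switch cannot beat $e/(e-1)$ and left open whether several switches can. To our knowledge these were the best bounds known.

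Our analysis has parallels with that of \citet{HJL-20} for robust auctions. They show that optimizing a pointwise guarantee is equivalent to optimizing a guarantee in expectation over a family of distributions. They also show that the usual lower bound, which comes from a distribution on which all mechanisms perform equally, need not be tight. In their two-agent auction problem, the adversary truncates a shifted version of this neutral distribution, the designer randomizes over scale-invariant markups, and indifference conditions determine both strategies. In prediction the neutral distribution is the fair coin, and it yields the bound $1.43$. We will see that its truncations yield the right answer.

Our first result (Section~\ref{sec:equiv}) is an exact equivalence for every horizon. A \emph{truncated coin} produces fair bits until a stopping time and then repeats the leading bit. A benchmark that is a non-decreasing function of $R_n$ can be met on every input if and only if it can be met in expectation on each truncated coin.

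Our second and main result (Section~\ref{sec:opt}) solves the resulting problem. Define
\begin{equation}\label{eq:I}
I(x)=\int_0^\infty e^{u-\pi xu^2/4}\,du=\frac{e^{1/(\pi x)}}{\sqrt x}\Bigl(1+\erf\frac1{\sqrt{\pi x}}\Bigr).
\end{equation}
The benchmark $\min\{\alpha R_n,\beta m_n\}$ is asymptotically attainable if and only if
\[
(\alpha-1)\,I(\alpha^2/\beta^2)\ge1 .
\]
Setting $\alpha=\beta$ gives $\gamma_n\to\gamma^*=1+1/I(1)$, so neither earlier bound is tight. Elsewhere on the curve, $\alpha=2$ allows $\beta\approx1.27$, and $\alpha=1+\epsilon$ requires $\beta\sim\sqrt{\pi\ln(1/\epsilon)}$ as $\epsilon\to0$.

The algorithm improves on ski rental because it leases its protection. Worst-case protection for the next $\tau$ rounds costs about $\sqrt{\tau/2\pi}$. The algorithm extends its lease as FTL accumulates regret, and it returns to FTL when the lease expires. The adversary can wait for a lease to expire, but waiting shortens the game and so makes later protection cheaper.

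Our third result (Section~\ref{sec:general}) is that the upper bound uses nothing special about bits. The factor $\gamma^*$ replaces $e/(e-1)$ for any number of experts, for online convex optimization, and for any black-box algorithm with a square-root regret bound at all times. For these problems we do not claim a matching lower bound. Throughout, as in \citet{BBY-24}, the horizon is known.

\section{Worst-case Regret Is Regret on Truncated Coins}
\label{sec:equiv}

An online learning problem has a set of actions and a class of loss functions with values in $[0,1]$. In round $t=1,\dots,n$ the algorithm picks a mixed action, then observes the loss function $\ell_t$ and pays its expectation. An algorithm with internal randomness is identified with its average, so we may regard the input as fixed in advance.

Let $M_t=\min_a\sum_{s\le t}\ell_s(a)$; we assume that minima are attained. The \emph{regret increment} in round $t$ is the algorithm's loss minus $M_t-M_{t-1}$. The regret $\Reg$ is the sum of the increments. FTL plays a minimizer of the past losses. Denote its increments by $\delta_t$, which lie in $[0,1]$, and let $R_t=\delta_1+\dots+\delta_t$. Every algorithm can compute $R_t$ after round $t$.

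In \emph{binary prediction} the input is $y_1,\dots,y_n\in\{\pm1\}$ and a wrong prediction costs one. Let $S_t=y_1+\dots+y_t$ and call $|S_t|$ the \emph{lead}. A prediction with mean $p_t\in[-1,1]$ has regret increment
\begin{equation}\label{eq:increment}
\tfrac12\bigl(|S_t|-|S_{t-1}|-p_ty_t\bigr).
\end{equation}
FTL breaks ties uniformly, so $\delta_t=\frac12\one[S_{t-1}=0]$. The minimax regret \citep{Cov-66} is
\begin{equation}\label{eq:mn}
m_n=\E[R_n]=\tfrac12\E|S_n|=c_0\sqrt n+o(1),\qquad c_0=1/\sqrt{2\pi},
\end{equation}
where the expectations are over fair bits.

\begin{definition}
A \emph{truncated coin} is given by a stopping time $\sigma\le n$ such that $S_\sigma\ne0$ whenever $\sigma<n$. Its bits are fair and independent through round $\sigma$. All later bits equal the sign of $S_\sigma$.
\end{definition}

FTL is Bayesian optimal for every truncated coin. Through round $\sigma$ every algorithm has expected loss $1/2$ per round, and afterwards FTL makes no mistakes. The optimal expected regret is therefore $\E[R_n]$, and $R_n=R_\sigma$. The next definition is the regret version of the normalization property used by \citet{HJL-20}.

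\begin{definition}
A benchmark $\phi(R_n)$ is \emph{normalized} if $\E[\phi(R_\sigma)]\ge\E[R_\sigma]$ for every truncated coin. It is \emph{attainable} if some algorithm has $\Reg\le\phi(R_n)$ on every input.
\end{definition}

\begin{theorem}\label{thm:equiv}
For binary prediction with any horizon and any non-decreasing $\phi$, the benchmark $\phi(R_n)$ is attainable if and only if it is normalized. In particular,
\[
\gamma_n=\max_{\sigma}\frac{\E[R_\sigma]}{\E[\min\{R_\sigma,m_n\}]},
\]
where the maximum is over truncated coins.
\end{theorem}

\begin{proof}
An attainable benchmark is normalized, by taking expectations. For the converse, start fair bits at time $t$ with lead $s$ and $R_t=r$. Let $J_t(s,r)$ be the maximum of $\E[R_\sigma-r-\phi(R_\sigma)]$ over stopping times that do not stop at a tie before time $n$. Normalization gives $J_0(0,0)\le0$. We have $J_n(s,r)=-\phi(r)$ and, for $t<n$ and $s\ge1$,
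\[
J_t(0,r)=\tfrac12+J_{t+1}(1,r+\tfrac12),\qquad
J_t(s,r)=\max\bigl\{-\phi(r),\tfrac12(J^-+J^+)\bigr\},
\]
where $J^\pm=J_{t+1}(s\pm1,r)$.

Unless it starts at a tie at time $n$, a stopping time may be assumed never to stop at a tie. Indeed, if the lead at time $n-1$ is positive, then stopping there does not change $R_\sigma$. We use this to prove two bounds for $s\ge1$.
\begin{itemize}
\item $J^+\le J_t(s,r)$. A rule that never stops at a tie remains valid when more rounds are left, so $J_t(s,r)$ is non-increasing in $t$. From lead $s+1$, $R$ does not change before the lead returns to $s$. Hence $J^+\le\max\{-\phi(r),\max_{t'>t}J_{t'}(s,r)\}\le J_t(s,r)$.
\item $J^-\le J^++1$. This is trivial if $t+1=n$. Otherwise couple leads $Z$ and $Z'$, started at $s-1$ and $s+1$, so that they take the same step unless $Z=0$. Then $Z'\ge Z$ and $R'\le R$ throughout. Apply the optimal rule $\sigma$ for $Z$ to $Z'$, where it is a valid randomized rule. We have $\phi(R'_\sigma)\le\phi(R_\sigma)$. Since $R-Z/2$ and $R'-Z'/2$ are martingales, $\E[R_\sigma-R'_\sigma]=1+\frac12\E[Z_\sigma-Z'_\sigma]\le1$.
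\end{itemize}

The algorithm predicts uniformly at a tie. At lead $s\ge1$ it predicts the trailing bit with probability $\theta=\frac12(J^--J^+)^+\le\frac12$. By \eqref{eq:increment}, its increment is $\theta$ if the lead grows and $-\theta$ if the lead shrinks.

If $J^-\ge J^+$, the increment plus the new value of $J$ equals $\frac12(J^-+J^+)$. Otherwise it is at most $J^+$. In both cases it is at most $J_t(s,r)$, and at a tie it equals $J_t(0,r)$. Summing over rounds gives $\Reg-\phi(R_n)\le J_0(0,0)\le0$.
\end{proof}

The untruncated coin $\sigma=n$ gives the lower bound $1.43$ in the limit. The next section finds the best truncation.

\section{Optimal Instance-optimal Algorithms}
\label{sec:opt}

This section proves the main result. It covers binary prediction and the more general problem of two experts with losses in $[0,1]$.

\begin{theorem}\label{thm:main}
Fix $\alpha>1$ and $\beta>0$.
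\begin{enumerate}
\item[(a)] If $(\alpha-1)I(\alpha^2/\beta^2)\ge1$, there is an algorithm for two experts that on every input has
\[
\Reg\le\bigl(1+O(n^{-1/6})\bigr)\min\{\alpha R_n,\beta m_n\}.
\]
\item[(b)] Otherwise there is $\epsilon>0$ such that, for all large $n$, every algorithm for binary prediction has an input on which
\[
\Reg\ge\min\{\alpha R_n,\beta m_n\}+\epsilon\sqrt n .
\]
\end{enumerate}
In particular, $\gamma_n\to\gamma^*=1+1/I(1)\approx1.4618$.
\end{theorem}

We first formalize what it means to lease a worst-case guarantee. We then construct a distribution of markups that makes the adversary indifferent. The same distribution gives the algorithm for (a) and certifies the truncated coin for (b).

\subsection{Hedging Preliminaries}

A history $h$ is a finite sequence of loss functions, and $(h,\ell)$ is its extension by $\ell$. In the next definition, $W_\tau(h)$ is the regret to be set aside at $h$ in order to be safe for $\tau$ more rounds.

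\begin{definition}\label{def:hedge}
A \emph{hedge} with rate $c>0$ and fee $\kappa\ge0$ is a family of numbers $W_\tau(h)\ge0$, for real $\tau\ge0$, such that:
\begin{enumerate}
\item[(H1)] $W_0(h)\le\kappa$;
\item[(H2)] $W_{\tau'}(h)-W_\tau(h)\le c(\sqrt{\tau'}-\sqrt\tau)$ for $\tau'\ge\tau$;
\item[(H3)] for every $\tau\ge1$ and $h$, some mixed action has regret increment at most $W_\tau(h)-W_{\tau-1}(h,\ell)$ for every next loss function $\ell$.
\end{enumerate}
\end{definition}

Condition (H3) is the usual admissibility condition for a potential \citep{RSS-12}. Condition (H2) bounds the price of extending a lease. For two experts the rate can be made arbitrarily close to the minimax rate $c_0$.

\begin{lemma}\label{lem:gauss}
For every $q>0$, the two-expert problem has a hedge with rate $c=c_0\sqrt{1+1/q}$ and fee $c\sqrt q$.
\end{lemma}

The proof uses Gaussian smoothing and is in Appendix~\ref{app:opt}.

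\subsection{The Markup Distribution}

The function $I$ of \eqref{eq:I} decreases continuously from $\infty$ to $0$. Hence each $\alpha>1$ determines a unique $x_0>0$ with
\[
(\alpha-1)I(x_0)=1 .
\]

\begin{definition}
Let $U$ have density $(\alpha-1)e^{u-\pi x_0u^2/4}$ on $u>0$, and let $N$ be an independent standard normal. The \emph{markup} for $\alpha$ is
\[
X=x_0+\frac{\pi x_0^2\,U^2}{2N^2}.
\]
Denote its distribution function by $G$. It is continuous and has support $[x_0,\infty)$.
\end{definition}

With $T$ rounds left, and with $d$ more units of FTL's regret still tolerated, our algorithm will hold a lease of length $(T-Xd^2/c^2)^+$. The expected price of this lease is
\[
V(T,d)=\E\sqrt{(c^2T-Xd^2)^+}.
\]
Part (i) below is the indifference condition. Informally, a unit of FTL's regret costs the algorithm $1-G$ directly and $\alpha-1+G$ in lease extensions. The total is $\alpha$ in every state with $c^2T>x_0d^2$.

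\begin{lemma}\label{lem:markup}
Let $\Lambda(x)=(\alpha-1)\one[x>x_0]+G(x)$.
\begin{enumerate}
\item[(i)] For $T\ge0$ and $0\le d'\le d$, \ $V(T,d')-V(T,d)=\int_{d'}^{d}\Lambda(c^2T/u^2)\,du$.
\item[(ii)] For $x_0\le x\le x'$, \ $G(x')-G(x)\le\alpha\sqrt{x'-x}/x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for almost every $x>0$,
\begin{equation}\label{eq:abel}
\E\Bigl[\frac{X}{\sqrt{x-X}}\,\one[X<x]\Bigr]=\Lambda(x).
\end{equation}
For $s>0$ let $\psi(s)=\E[e^{-sX}]$ and $z=2\sqrt{s/\pi}$. The Laplace transform of the L\'evy distribution is $\E[e^{-sa^2/(2N^2)}]=e^{-a\sqrt s}$. Using it with $a=\sqrt\pi\,x_0U$ gives
\[
\psi(s)=(\alpha-1)\int_0^\infty e^{u-\pi x_0(u+z)^2/4}\,du
=(\alpha-1)\,e^{-z}\int_z^\infty e^{u-\pi x_0u^2/4}\,du .
\]
Since $dz/ds=1/\sqrt{\pi s}$, differentiating gives
\[
\E[Xe^{-sX}]=-\psi'(s)=\frac{\psi(s)+(\alpha-1)e^{-x_0s}}{\sqrt{\pi s}} .
\]
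The left side of \eqref{eq:abel} has Laplace transform $\E[Xe^{-sX}]\sqrt{\pi/s}$. The right side has transform $(\psi(s)+(\alpha-1)e^{-x_0s})/s$. These agree, which proves \eqref{eq:abel}.

Part (i) is trivial for $T=0$. For $T>0$ and fixed $X$, the function $u\mapsto\sqrt{(c^2T-Xu^2)^+}$ is absolutely continuous. Its derivative is $-X\one[X<x]/\sqrt{x-X}$ with $x=c^2T/u^2$. Integrate, take expectations, and apply \eqref{eq:abel}.

For (ii), take $x''>x'$ at which \eqref{eq:abel} holds. The left side at $x''$ is at least $(G(x')-G(x))\,x/\sqrt{x''-x}$, and the right side is at most $\alpha$. Let $x''$ decrease to $x'$.
\end{proof}

\subsection{Stochastic Markup Algorithms versus Arbitrary Inputs}

\begin{definition}\label{def:alg}
Given $\alpha>1$ and a hedge with rate $c$, let $b=\lceil c\sqrt{n/x_0}\rceil$. The \emph{stochastic markup algorithm} draws $X$ once and maintains
\[
d_t=(b-\lfloor R_t\rfloor)^+,\qquad \tau_t=(n-t-Xd_t^2/c^2)^+ .
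\]
In round $t$ it plays the action of (H3) for $\tau_{t-1}$ if $\tau_{t-1}\ge1$. Otherwise it follows the leader.
\end{definition}

Equivalently, the algorithm hedges in round $t$ when $c\sqrt{n-t}\ge\sqrt X\,d_{t-1}$. Both sides decrease over time, so it may switch many times.

\begin{theorem}\label{thm:upper}
Consider any online learning problem with a hedge of rate $c$ and fee $\kappa$. On every input, the stochastic markup algorithm satisfies
\[
\Reg\le\Bigl(\alpha+\frac{(1+\kappa)(3+8\alpha/\sqrt{x_0})}{\sqrt b}\Bigr)\min\{R_n,b\}.
\]
\end{theorem}

The proof starts from a decomposition of the regret for a fixed markup. Let
\[
\tau_t^-=(\tau_{t-1}-1)^+=(n-t-Xd_{t-1}^2/c^2)^+
\]
be the lease left after round $t$, before it is extended to $\tau_t\ge\tau_t^-$.

\begin{lemma}\label{lem:path}
For every value of $X$, the regret is at most
\begin{equation}\label{eq:path}
\underbrace{\sum_t\delta_t\,\one[\tau_{t-1}<1]}_{\text{rent}}
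+\underbrace{c\sum_t\Bigl(\sqrt{\tau_t}-\sqrt{\tau_t^-}\Bigr)}_{\text{extensions}}
+\underbrace{\kappa\sum_t\one[\tau_t^-=0<\tau_t]}_{\text{fees}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $h_t$ be the history after round $t$. Set $\Psi_t=W_{\tau_t}(h_t)\one[\tau_t>0]$, and define $\Psi_t^-$ in the same way from $\tau_t^-$. Since $Xb^2\ge c^2n$ we have $\tau_0=0$. Thus $\Psi_0=\Psi_n=0$.

In a hedging round, (H3) bounds the increment by $\Psi_{t-1}-\Psi_t^-$. In any other round $\Psi_t^-=0$, so the increment is $\delta_t\le\delta_t+\Psi_{t-1}-\Psi_t^-$. By (H1) and (H2), $\Psi_t-\Psi_t^-$ is at most the extension plus the fee of round $t$. Sum over $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix the input and take the expectation of \eqref{eq:path} over $X$. Let $r=\min\{R_n,b\}$. Spread the rent of round $t$ evenly over the interval $[R_{t-1},R_t]$. We bound the cost one unit of FTL's regret at a time.

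Fix an integer $j$ with $1\le j\le r$, and let $t_j$ be the first round with $R_{t_j}\ge j$. Since $\delta_t\le1$, in this round $d$ drops from $i+1$ to $i$, where $i=b-j$. Extensions and fees occur only in the rounds $t_j$. Write
\[
z=c^2(n-t_j),\qquad G_+=G(z/i^2),\qquad G_-=G(z/(i+2)^2),
\]
with $G_+=1$ if $i=0$. Unit $j$ has three costs.
\begin{itemize}
\item The expected extension in round $t_j$ is $V(n-t_j,i)-V(n-t_j,i+1)$. By Lemma~\ref{lem:markup}(i), it is at most $\alpha-1+G_+$.
\item A fee in round $t_j$ requires $Xi^2<z\le X(i+1)^2$. Its expectation is at most $\kappa(G_+-G_-)$.
\item A round $t$ that puts rent on $[j-1,j]$ has $t\le t_j$ and $R_{t-1}>j-2$, so $d_{t-1}\le i+2$. It is a hedging round with probability at least $G_-$. The expected rent on $[j-1,j]$ is thus at most $1-G_-$.
\end{itemize}
The total is at most $\alpha+(1+\kappa)(G_+-G_-)$.

For $i\ge1$, apply Lemma~\ref{lem:markup}(ii) with $x=\max\{x_0,z/(i+2)^2\}$ and $x'=x(i+2)^2/i^2$:
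\[
G_+-G_-\le\frac{\alpha}{\sqrt{x_0}}\cdot\frac{2\sqrt{i+1}}{i}\le\frac{4\alpha}{\sqrt{x_0(i+1)}} .
\]
So $G_+-G_-\le(1+4\alpha/\sqrt{x_0})/\sqrt{i+1}$ for all $i\ge0$. The numbers $(b-j+1)^{-1/2}$ increase with $j$, and their sum over $j\le b$ is at most $2\sqrt b$. Their sum over $j\le r$ is therefore at most $2r/\sqrt b$. The complete units cost at most
\[
\alpha\lfloor r\rfloor+(1+\kappa)(2+8\alpha/\sqrt{x_0})\,r/\sqrt b .
\]

It remains to bound the rent beyond $\lfloor r\rfloor$. If $R_n<b$, it is at most $r-\lfloor r\rfloor$. If $R_n\ge b$, the algorithm hedges in every round after $t_b$, so it is at most $1\le r/\sqrt b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The hypothesis gives $x_0\ge\alpha^2/\beta^2$. Use Lemma~\ref{lem:gauss} with $q=n^{1/6}$. Then $c=c_0(1+O(n^{-1/6}))$, so $\alpha b\le(1+O(n^{-1/6}))\beta m_n$ by \eqref{eq:mn}. Also $\kappa=O(n^{1/12})$ and $b=\Theta(\sqrt n)$, so the factor in Theorem~\ref{thm:upper} is $\alpha+O(n^{-1/6})$.
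\end{proof}

\subsection{A Matching Truncated Coin}

The adversary flips fair coins for as long as the indifference condition holds, and then truncates. To evaluate this strategy we repeat the accounting above. Under fair bits it has no slack, up to lower-order terms.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Now $x_0<\alpha^2/\beta^2$. Let the bits be fair, and let the markup $X$ be independent of them. In this proof set
\[
c=c_0,\qquad b=\beta m_n/\alpha,\qquad d_t=(b-R_t)^+,
\]
and define $\tau_t$ and $\tau_t^-$ from $d_t$ as before. Let
\[
\sigma=\min\{t\ge0:\ c^2(n-t-1)<x_0d_t^2\}.
\]
This is a stopping time of the bits alone. It satisfies $\sigma\le n$ and $\tau_\sigma<1$. We will show that
\begin{equation}\label{eq:goal}
\E\bigl[R_\sigma-\alpha\min\{R_\sigma,b\}\bigr]\ \ge\ c\sqrt n\;\E\sqrt{(1-X\beta^2/\alpha^2)^+}-o(\sqrt n).
\end{equation}

This suffices. The expectation on the right is a positive constant, because $X$ has support $[x_0,\infty)$. If $\sigma$ stops at a tie before time $n$, delay it by one round, which changes $R_\sigma$ by $1/2$. On the resulting truncated coin, every algorithm's expected regret exceeds the expected benchmark by $\Omega(\sqrt n)$.

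\emph{Step 1: an exact identity.} For an independent simple random walk $S'$, let
\[
w_\tau(s)=\tfrac12\sum_{j=0}^{\lfloor\tau\rfloor-1}\Prob[s+S'_j=0].
\]
This is FTL's expected regret over $\lfloor\tau\rfloor$ fair bits from position $s$. Conditioning on $X$ and the first $t-1$ bits,
\[
w_{\tau_{t-1}}(S_{t-1})=\delta_t\one[\tau_{t-1}\ge1]+\E\bigl[w_{\tau_t^-}(S_t)\bigm|X,y_1,\dots,y_{t-1}\bigr].
\]
Let $g_t$ be the probability, over $X$ alone, that $\tau_{t-1}\ge1$. Sum over $t\le\sigma$ and use $w_{\tau_\sigma}=0$:
\begin{equation}\label{eq:identity}
\E\sum_{t\le\sigma}\delta_tg_t=\E[w_{\tau_0}(0)]+\E\sum_{t\le\sigma}\bigl(w_{\tau_t}(S_t)-w_{\tau_t^-}(S_t)\bigr).
\end{equation}

\emph{Step 2: replacing $w$ by a square root.} Fix the bits and let $\Delta_t=d_{t-1}-d_t\in[0,\delta_t]$. A term of the last sum vanishes unless $\Delta_t>0$. There are at most $2b+1$ such rounds, and each has $|S_t|=1$. We have $w_\tau(\pm1)=m_{\lfloor\tau\rfloor+1}-\frac12$. By \eqref{eq:mn}, the error $\eta(\tau)=w_\tau(1)-c\sqrt\tau$ is bounded and converges as $\tau\to\infty$.

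The difference $\eta(\tau_t)-\eta(\tau_t^-)$ is zero if $\tau_t=0$, and it is $o(1)$ if $\tau_t^-\ge n^{1/4}$. Suppose that $d_t\ge n^{1/4}$. In the remaining case $X$ lies between
\[
x=\max\Bigl\{x_0,\frac{c^2(n-t-n^{1/4})}{d_{t-1}^2}\Bigr\}
\quad\text{and}\quad
\frac{c^2(n-t)}{d_t^2}\le x\,\frac{d_{t-1}^2}{d_t^2}+\frac{c^2n^{1/4}}{d_t^2}=x\bigl(1+O(n^{-1/4})\bigr).
\]
By Lemma~\ref{lem:markup}(ii), this has probability $O(n^{-1/8})$. Only $O(n^{1/4})$ rounds have $\Delta_t>0$ and $d_t<n^{1/4}$. Hence, uniformly in the bits, the expectation over $X$ of the last sum in \eqref{eq:identity} is
\[
\sum_{t\le\sigma}\bigl(V(n-t,d_t)-V(n-t,d_{t-1})\bigr)+o(\sqrt n).
\]

\emph{Step 3: indifference.} If $t\le\sigma$, then $c^2(n-t)\ge x_0d_{t-1}^2$. So for $d_t<u<d_{t-1}$ we have $c^2(n-t)/u^2>x_0$ and $G(c^2(n-t)/u^2)\ge g_t$. Lemma~\ref{lem:markup}(i) gives
\[
V(n-t,d_t)-V(n-t,d_{t-1})\ge(\alpha-1+g_t)\,\Delta_t .
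\]
Substitute this into \eqref{eq:identity} and use $(\delta_t-\Delta_t)g_t\le\delta_t-\Delta_t$:
\[
\E\sum_{t\le\sigma}(\delta_t-\alpha\Delta_t)\ge\E[w_{\tau_0}(0)]-o(\sqrt n).
\]
The left side equals the left side of \eqref{eq:goal}. On the right, $w_{\tau_0}(0)=m_{\lfloor\tau_0\rfloor}=c\sqrt{\tau_0}+O(1)$, and $\tau_0/n\to(1-X\beta^2/\alpha^2)^+$. Bounded convergence gives \eqref{eq:goal}.
\end{proof}

\section{Leasing versus Buying in General Online Learning}
\label{sec:general}

For a general problem, \citet{BBY-24} compare to $\min\{R_n,g(n)\}$, where $g(n)$ is the guarantee of a given worst-case algorithm. Theorem~\ref{thm:upper} improves their factor for the standard square-root guarantees.

\begin{corollary}\label{cor:general}
In each setting below, with losses in $[0,1]$, there is an algorithm that on every input has
\[
\Reg\le\bigl(\gamma^*+O(n^{-1/4})\bigr)\min\{R_n,c\sqrt n\}.
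\]
The hidden constant depends only on $c$.
\begin{enumerate}
\item[(a)] Learning with $k\ge2$ experts, where $c=\sqrt{(\ln k)/2}$.
\item[(b)] Online convex optimization on a compact convex set, with $L$-Lipschitz losses and a continuous $1$-strongly convex regularizer with range $[0,D]$, where $c=L\sqrt{2D}$.
\item[(c)] Any problem with an algorithm that, without knowing $m$, has regret at most $c\sqrt m$ on every input of every length $m$.
\end{enumerate}
\end{corollary}

The proof is in Appendix~\ref{app:general}. The improvement comes from the fact that protection is cheaper when fewer rounds remain. The next proposition shows that it can vanish without this property. The game in it restricts the input sequence, so it lies outside the model of Section~\ref{sec:equiv}.

\begin{prop}
Consider binary prediction in which all losses become zero once the lead reaches an integer $H$. Uniform prediction has regret at most $H/2$ for every horizon. As $n\to\infty$ and then $H\to\infty$, no algorithm approximates $\min\{R_n,H/2\}$ by a factor below $e/(e-1)$.
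\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:increment}. Under fair bits every algorithm has expected regret $\E[R_n]$. After a tie, the lead reaches $H$ before the next tie with probability $1/H$. So as $n\to\infty$, $2R_n$ increases to a geometric random variable with mean $H$. The ratio $\E[R_n]/\E[\min\{R_n,H/2\}]$ tends to $1/(1-(1-1/H)^H)$, which tends to $e/(e-1)$.
\end{proof}

The optimal factor for a fixed number $k\ge3$ of experts remains open.

\section{Historical Context: Regret Benchmarks and Mechanism Design}

The exact study of regret begins with \citet{Cov-66}, who found the minimax algorithm for binary prediction. He also characterized the attainable loss functions among those that change slowly with each bit. For these, the fair coin is the only distribution that has to be checked. One bit can change the regret of FTL by a large amount, and Theorem~\ref{thm:equiv} identifies the further distributions that must be checked for benchmarks built from it.

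FTL is optimal in the worst case over stationary independent binary inputs \citep{Kot-18,HJL-20}. The FlipFlop algorithm of \citet{REGK-14} was the first to be within a constant factor of both FTL's regret and a worst-case bound. It already switches back and forth, and its worst-case bound is of the stronger small-loss type, but its factor is about $5.64$. \citet{BBY-24} raised the question of the best factor. We take from them the problem, the use of $R_t$ as an observable rent, and the connection to randomized ski rental \citep{KMMO-94}. Leases of several lengths go back to the parking permit problem of \citet{Mey-05}, where the benchmark is the cheapest offline set of permits.

Sharp constants are known for other regret trade-offs, such as the trade-off between the regrets to individual experts \citep{AP-13,Koo-13,ZR-26}. Those benchmarks depend only on the final cumulative losses, while ours depends on the whole path. \citet{HLPR-20} found the optimal anytime regret for two experts. Their lower bound also stops a random walk at a square-root boundary, in the lead rather than in the number of ties. Our hedges are relaxations in the sense of \citet{RSS-12}, and the infimum over learning rates in Appendix~\ref{app:general} is their construction.

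In mechanism design, the counterpart of the fair coin is the equal-revenue distribution. \citet{GHKSW-06} used it to prove lower bounds, and \citet{CGL-14} showed that these bounds are tight for the standard digital-goods benchmarks. Normalized benchmarks are due to \citet{HR-08}. The structure of this paper resembles that of \citet{HJL-20}: both pass from a pointwise benchmark to a family of distributions, reduce to truncations, and solve for a random markup by indifference.

\begin{thebibliography}{99}

\bibitem[Andoni and Panigrahy(2013)]{AP-13}
A.~Andoni and R.~Panigrahy. A differential equations approach to optimizing regret trade-offs. arXiv:1305.1359, 2013.

\bibitem[Banerjee et~al.(2024)]{BBY-24}
S.~Banerjee, A.~Bhatt, and C.~L. Yu. The SMART approach to instance-optimal online learning. In \emph{COLT}, 2024. arXiv:2402.17720.

\bibitem[Chen et~al.(2014)]{CGL-14}
N.~Chen, N.~Gravin, and P.~Lu. Optimal competitive auctions. In \emph{STOC}, 2014.

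\bibitem[Cover(1966)]{Cov-66}
T.~M. Cover. Behavior of sequential predictors of binary sequences. In \emph{Transactions of the Fourth Prague Conference on Information Theory}, 1966.

\bibitem[de~Rooij et~al.(2014)]{REGK-14}
S.~de~Rooij, T.~van Erven, P.~Gr\"unwald, and W.~Koolen. Follow the leader if you can, hedge if you must. \emph{Journal of Machine Learning Research}, 15, 2014.

\bibitem[Goldberg et~al.(2006)]{GHKSW-06}
A.~Goldberg, J.~Hartline, A.~Karlin, M.~Saks, and A.~Wright. Competitive auctions. \emph{Games and Economic Behavior}, 55, 2006.

\bibitem[Hartline et~al.(2020)]{HJL-20}
J.~Hartline, A.~Johnsen, and Y.~Li. Benchmark design and prior-independent optimization. In \emph{FOCS}, 2020.

\bibitem[Hartline and Roughgarden(2008)]{HR-08}
J.~Hartline and T.~Roughgarden. Optimal mechanism design and money burning. In \emph{STOC}, 2008.

\bibitem[Harvey et~al.(2020)]{HLPR-20}
N.~Harvey, C.~Liaw, E.~Perkins, and S.~Randhawa. Optimal anytime regret for two experts. In \emph{FOCS}, 2020.

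\bibitem[Karlin et~al.(1994)]{KMMO-94}
A.~Karlin, M.~Manasse, L.~McGeoch, and S.~Owicki. Competitive randomized algorithms for nonuniform problems. \emph{Algorithmica}, 11, 1994.

\bibitem[Koolen(2013)]{Koo-13}
W.~Koolen. The Pareto regret frontier. In \emph{NIPS}, 2013.

\bibitem[Kot{\l}owski(2018)]{Kot-18}
W.~Kot{\l}owski. On minimaxity of follow the leader strategy in the stochastic setting. \emph{Theoretical Computer Science}, 742, 2018.

\bibitem[Meyerson(2005)]{Mey-05}
A.~Meyerson. The parking permit problem. In \emph{FOCS}, 2005.

\bibitem[Rakhlin et~al.(2012)]{RSS-12}
A.~Rakhlin, O.~Shamir, and K.~Sridharan. Relax and randomize: From value to algorithms. In \emph{NIPS}, 2012.

\bibitem[Zhang and Ramdas(2026)]{ZR-26}
Z.~Zhang and A.~Ramdas. Operationalizing Stein's method for online linear optimization: CLT-based optimal tradeoffs. arXiv:2602.06545, 2026.

\end{thebibliography}

\appendix

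\section{Deferred Proof from Section~\ref{sec:opt}}
\label{app:opt}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $S$ be the cumulative loss of expert 2 minus that of expert 1, and let $y\in[-1,1]$ be its next step. If expert 1 gets weight $(1+p)/2$, the regret increment is $\frac12(|S+y|-|S|-py)$, as in \eqref{eq:increment}.

Let $a=1+1/q$ and $f_v(S)=\E|S+\sqrt vN|$ for a standard normal $N$. Define
\[
W_\tau=\tfrac12\bigl(f_{a(\tau+q)}(S)-|S|\bigr).
\]
Jensen's inequality gives $W_\tau\ge0$. For $v'\ge v$, the triangle inequality gives $f_{v'}-f_v\le2c_0(\sqrt{v'}-\sqrt v)$. This implies (H1) and, by concavity of the square root, (H2).

For (H3), let $v=a(\tau-1+q)\ge q+1$ and $p=\frac12(f_v(S+1)-f_v(S-1))$. We have $|p|\le1$ because $f_v$ is $1$-Lipschitz. We must show that
\[
f_v(S+y)-py\le f_{v+a}(S)\quad\text{for all }y\in[-1,1].
\]
The left side is convex in $y$. At both endpoints it equals $\E|S+A|$, where $A$ is $\sqrt vN$ plus an independent fair sign. The right side is $\E|S+B|$ with $B=\sqrt{v+a}\,N$. For a symmetric random variable $A$ we have $\E|S+A|=\E\max\{|S|,|A|\}$. So it suffices to show that $|B|$ stochastically dominates $|A|$.

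The density of $A$ divided by that of $B$ is proportional to $\cosh(u/v)\exp\bigl(-\frac{au^2}{2v(v+a)}\bigr)$. For $u\ge0$, its logarithmic derivative is at most
\[
\frac uv\Bigl(\frac1v-\frac a{v+a}\Bigr)\le0,
\]
because $v\ge q+1=a/(a-1)$. A non-increasing likelihood ratio implies the required dominance.
\end{proof}

\section{Deferred Proof from Section~\ref{sec:general}}
\label{app:general}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Take $\alpha=\gamma^*$, so that $x_0=1$ and $b=\lceil c\sqrt n\rceil$. For (a) and (b) we build a hedge with rate $c$ and fee zero, and apply Theorem~\ref{thm:upper}.

Let $\rho$ be the regularizer. In (a), the actions are the points of the simplex, $\rho$ is $\ln k$ minus the entropy, and $D=\ln k$. Let $C_h$ be the cumulative loss function of history $h$. For $\lambda>0$ set
\[
\Phi_\lambda(h)=\min_a\bigl[C_h(a)-\lambda(D-\rho(a))\bigr],\qquad
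A_\lambda(h)=\min_aC_h(a)-\Phi_\lambda(h).
\]
Then $0\le A_\lambda\le D\lambda$. Moreover, $A_\lambda$ is $D$-Lipschitz in $\lambda$ and tends to infinity with $\lambda$.

The minimizer $a$ in $\Phi_\lambda(h)$ satisfies
\[
\ell(a)\le\Phi_\lambda(h,\ell)-\Phi_\lambda(h)+Q/\lambda .
\]
In (a) this holds with $Q=1/8$, by Hoeffding's lemma. In (b) it holds with $Q=L^2/2$: moving a distance $u$ from $a$ raises the regularized objective by at least $\lambda u^2/2$ and lowers $\ell$ by at most $Lu$. In both cases $c=2\sqrt{DQ}$, and the regret increment of $a$ is at most $A_\lambda(h)-A_\lambda(h,\ell)+Q/\lambda$.

Define
\[
W_\tau(h)=\inf_{\lambda>0}\bigl[A_\lambda(h)+Q\tau/\lambda\bigr].
\]
Then $W_0=0$. For $\tau\ge1$ the infimum is attained, and the action for the optimal $\lambda$ gives (H3). For (H2), let $\Delta=\sqrt{\tau'}-\sqrt\tau>0$ and $\mu=\Delta\sqrt{Q/D}$. Cauchy--Schwarz gives $\tau'/(\lambda+\mu)\le\tau/\lambda+\Delta^2/\mu$. Using $\lambda+\mu$ in place of $\lambda$,
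\[
W_{\tau'}\le W_\tau+D\mu+Q\Delta^2/\mu=W_\tau+c\Delta .
\]

For (c), use the schedule of Definition~\ref{def:alg}, and run a fresh copy of the given algorithm on each maximal stretch of hedging rounds. The proof of Theorem~\ref{thm:upper} uses the hedge only through \eqref{eq:path}. It is therefore enough to prove \eqref{eq:path} with $\kappa=0$.

Consider a stretch $s+1,\dots,s+m$. The best fixed loss on the stretch is at most $M_{s+m}-M_s$, so the regret increments on the stretch sum to at most $c\sqrt m$. Round $s\ge1$ is not a hedging round, so $\tau_s^-=0$. Within the stretch, $\tau_{t+1}^-=\tau_t-1$. By concavity and telescoping,
\[
\sum_{t=s}^{s+m-1}\Bigl(\sqrt{\tau_t}-\sqrt{\tau_t^-}\Bigr)
\ge\sum_{t=s}^{s+m-1}\Bigl(\sqrt{\tau_t+t-s}-\sqrt{\tau_t^-+t-s}\Bigr)
=\sqrt{\tau_{s+m-1}+m-1}\ge\sqrt m .
\]
These extensions pay for the stretch, and different stretches use disjoint sets of rounds. The remaining rounds contribute exactly the rent.
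\end{proof}

\end{document}
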